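# Non-equilibrium steady states for a gently stochastic cubic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cubic Klein–Gordon field is coupled to finitely many heat reservoirs through noise and friction of finite rank. We prove that the system has an invariant measure at all temperatures and all strengths of the nonlinearity, with no ultraviolet cut-off. Under an overlap condition on the couplings, we also prove that heat flows in this state. The fields are assumed to be even, and two of the couplings are point singularities of arbitrarily small strength. The main step bounds an arbitrarily large, rough solution by the dissipation it produces in a fixed time.

## 1 Introduction

We study the system
$$
\begin{aligned}
\partial_t\phi&=p,\\
\partial_tp&=(\partial_x^2-1)\phi-\mu\phi^3-r\cdot\alpha,\\
dr&=-(r-\langle\alpha,p\rangle)\,dt+\sqrt{2T}\,d\omega ,
\end{aligned}\tag{1}
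$$
for a real $2\pi$-periodic field $\phi$, with $\mu>0$. The variables $r=(r_1,\dots,r_K)$ represent $K$ reservoirs, with positive temperatures $T=\mathrm{diag}(T_1,\dots,T_K)$ and couplings $\alpha=(\alpha_1,\dots,\alpha_K)$. The process $\omega$ is a standard Brownian motion in $\mathbf R^K$.

Rey-Bellet and Thomas [RT1] introduced (1) as a model of heat conduction. They proved global existence in $H^s$ for $1/3\le s<1$, and invariance of the Gibbs measure at equal temperatures. Their stated aim was to carry over the theory of finite anharmonic chains [EPR1, EPR2, RT2, RT3]: existence of a steady state at different temperatures, heat flow, and positive entropy production. They expected such a state to live in $H^s$ with $1/3\le s<1/2$.

Wang and Thomas [WT] later treated a bounded nonlinearity with an ultraviolet cut-off and obtained covariance estimates uniform in the cut-off. Guadagni and Thomas [GT] developed a perturbation theory for a putative steady state. I know of no existence proof for (1) at different temperatures without a cut-off, apart from degenerate choices such as identical couplings.

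The difficulty is that the friction has finite rank. Formally it damps the $k$-th mode at a rate of order $|\hat\alpha(k)|^2/k^2$, which tends to zero. Methods for wave equations damped uniformly in frequency, such as [BOS, LL], therefore do not apply.

We work with even fields and even couplings, so that (1) describes a rod $[0,\pi]$ with free ends. Let $B=(1-\partial_x^2)^{1/2}$. Let $e_k$, $k\ge0$, be the normalized cosines, so that $Be_k=\lambda_ke_k$ with $\lambda_k=(1+k^2)^{1/2}$. Put $\alpha_{jk}=\langle\alpha_j,e_k\rangle$, and let $\delta$ be the unit mass at $x=0$. Our standing hypothesis is the following.

**(H)** *For some $\theta\in(1/3,1/2)$ and nonzero constants $c_1,c_2$,*
$$
\alpha_1=c_1\delta,\qquad \alpha_2=c_2B^\theta\delta,\qquad |\alpha_{jk}|\le C\lambda_k^\theta\quad\text{for all }j,k .
$$

The remaining couplings, if any, can be arbitrary even functions of the class $H^\gamma$ used in [RT1]. All the couplings lie in $H^{\gamma-1}$ for small $\gamma>0$, so the interaction is finite on fields of finite energy. The formal damping rate is $O(k^{2\theta-2})$ and still vanishes at high frequency.

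We use $y=r-\langle\alpha,\phi\rangle$ as the reservoir coordinate. The state is $\mathbf u=(\phi,p,y)$, and the phase space is $X=X^\theta$, where
$$
X^s=\mathcal H^s\times\mathbf R^K,\qquad \mathcal H^s=H^s\times H^{s-1}.
$$

**Theorem 1.1.** *Assume (H). For all $\mu>0$ and all $T_1,\dots,T_K>0$, the system (1) defines a Markov process on $X$, and this process has an invariant probability measure.*

*More precisely, let the initial state either be a point of $X^1$ or have the Gibbs distribution at temperature $T_*=\min_jT_j$. Then the time averages $\nu_t=t^{-1}\int_0^t\mathrm{Law}(\mathbf u(s))\,ds$, $t\ge1$, are tight in $X^{1/3}$. Every limit point as $t\to\infty$ is concentrated on $X$ and is invariant.*

In a steady state, the mean heat delivered per unit time by reservoir $j$ is
$$
J_j=T_j-E\int_0^1r_j^2\,dt .
$$

**Theorem 1.2.** *Let $\bar\nu$ be a limit point obtained from the Gibbs initial state. Suppose that $T_1\ne T_2$, or that some reservoir $j$ has $T_j\ne T_2$, $\alpha_j\in H^2$ and $\langle\alpha_j,\alpha_2\rangle\ne0$. Then*
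$$
\sum_j\Big(\frac1{T_*}-\frac1{T_j}\Big)J_j>0 .
$$
*In particular, if the temperatures take two values, the hot reservoirs together deliver heat at a strictly positive rate.*

The distribution $B^\theta\delta$ is strictly negative away from $0$, as one sees by subordination to the heat kernel. So Theorem 1.2 covers a rod with reservoirs 1 and 2 at one temperature and a third reservoir at another, coupled through a smooth bump $\alpha_3\ge0$ near $x=\pi$.

These results do not settle the problem of [RT1] in full. The couplings $\alpha_1,\alpha_2$ are more singular than those allowed there, the fields are even, and we do not prove uniqueness.

The proof begins with the observation, also used in [WT], that the time average of $|r|^2$ is bounded. It then shows that $\int|r|^2dt$ over a fixed interval controls the whole state, however large (Proposition 3.2). The classical multiplier method (see [Z]) would bound the energy by the trace $\partial_t\phi(0,\cdot)$. Here the energy may be infinite, and that trace is not observed. We apply the method to a frequency truncation, as in [B, KT], and recover the truncated trace from $r$. Reservoir 1 supplies the low time frequencies, where the wave is fully nonlinear. Reservoir 2 supplies the high ones. A downward induction on the truncation closes the estimate.

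### 1.1 Notation

We write $P_L$ for the projection onto the modes $k\le L$, and
$$
\mathcal Df(t)=\int_0^tB^{-1}\sin((t-t')B)f(t')\,dt' .
$$
The free wave with data $(\phi_0,p_0)$ is denoted by $\phi^f$. For a function of time, $\|g\|$ is its $L^2$ norm on the interval under discussion, and $[g]=\inf_{c\in\mathbf R}\|g-c\|$.

Let $\mathbf u_0\in X$ and let $\omega$ be a continuous path with $\omega(0)=0$. A *solution* on $[0,\tau]$ is a pair $(\mathbf u,r)\in C([0,\tau],X)\times L^2(0,\tau)$ with $p=\partial_t\phi$ and
$$
\phi=\phi^f-\mathcal D(\mu\phi^3+r\cdot\alpha),\qquad
y=y_0-\int_0^tr+\sqrt{2T}\,\omega,\qquad r=y+\langle\alpha,\phi\rangle .\tag{2}
$$
Here $\langle\alpha,\phi\rangle$ is the limit of $\langle P_L\alpha,\phi\rangle$ in $L^2(0,\tau)$, which exists by Lemma 2.1. We use throughout the embedding $H^{1/3}\subset L^6$.

The *cut-off system* is obtained by applying $P_L$ to $\alpha$, to $\phi^3$ and to the field data. It is a finite-dimensional stochastic differential equation of the form (1), with energy
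$$
H=\tfrac12\|(\phi,p)\|_{\mathcal H^1}^2+\tfrac\mu4\int\phi^4+\tfrac12|r|^2 .
$$

## 2 Estimates for the Linear Equations

We use Ingham's theorem [I]. If the real numbers $\xi_n$ are separated by gaps of at least $g>0$, then
$$
\int_0^\tau\Big|\sum a_ne^{i\xi_nt}\Big|^2dt\le C\sum|a_n|^2 ,
$$
and the reverse inequality also holds when $\tau>2\pi/g$. For the set $\{0\}\cup\{\pm\lambda_k\}$ we can take $g=\sqrt2-1$, so $\tau\ge16$ suffices.

In this section all constants are uniform for $\tau$ in a bounded set.

**Lemma 2.1.**

*(a) Let $\vartheta\in\{0,\theta\}$ and $|\langle a,e_k\rangle|\le\lambda_k^\vartheta$. If $u_{tt}+B^2u=f$ on $[0,\tau]$, then*
$$
\sup_t\|(u,u_t)\|_{\mathcal H^\vartheta}+\|\langle a,u\rangle\|\lesssim\|(u,u_t)(0)\|_{\mathcal H^\vartheta}+\|f\|_{L^1H^{\vartheta-1}} .
$$
*If $f=0$ and $\tau\ge16$, then $\|(u,u_t)(0)\|_{\mathcal H^\theta}\lesssim[\langle\alpha_2,u\rangle]$.*

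*(b) For $g\in L^2(0,\tau)$, the function $z=\mathcal D(g\alpha_j)$ satisfies $(z,z_t)\in C([0,\tau],\mathcal H^{1-\theta})$, with norm $\lesssim\|g\|$. Moreover $\|z\|_\infty\lesssim\|g\|$ and $\|(1-P_\Lambda)z\|_\infty\lesssim\Lambda^{\theta-1/2}\|g\|$.*

*(c) The operators $g\mapsto\langle P_L\alpha_i,\mathcal D(g\alpha_j)\rangle$ on $L^2(0,\tau)$ have norm $\lesssim\tau^{1-2\theta}$, uniformly in $L$. They converge in norm to an operator $\mathcal K_{ij}=\mathcal K_{ji}$. Moreover $\|\mathcal K_{1j}\|\lesssim\tau^{1-\theta}$.*

*Proof.* Part (a) follows from Ingham's theorem and Minkowski's inequality.

The dual form of Ingham's upper bound is $\sum_k|\int e^{-i\lambda_kt}g\,dt|^2\lesssim\|g\|^2$. Applied on subintervals, it gives the norm bound and the continuity in (b). The $L^\infty$ bounds follow by Cauchy–Schwarz, since $\sum_{k>\Lambda}\lambda_k^{2\theta-2}\lesssim\Lambda^{2\theta-1}$.

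The operator in (c) is a causal convolution with Laplace transform $\sum_{k\le L}\alpha_{ik}\alpha_{jk}/(\lambda_k^2+\zeta^2)$. Suppose that $|\alpha_{ik}\alpha_{jk}|\lesssim\lambda_k^\kappa$ with $0<\kappa<1$. For $\zeta=a+i\xi$ and $a\ge1$,
$$
\sum_k\frac{\lambda_k^\kappa}{|\lambda_k^2+\zeta^2|}
\lesssim\sum_k\frac{\lambda_k^\kappa}{(a+|\xi|+\lambda_k)\,(a+|\lambda_k-|\xi||)}
\lesssim\sum_k(a+|\lambda_k-|\xi||)^{\kappa-2}\lesssim a^{\kappa-1}.\tag{3}
$$
By Plancherel's theorem this bounds the operator on $L^2(e^{-2at}dt)$. Take $a=\max(1,1/\tau)$, and $\kappa=2\theta$ or $\kappa=\theta$. Increasing $\kappa$ slightly shows that the modes $k>L$ contribute at most a negative power of $L$. ∎

**Lemma 2.2.** *Replace $\mu\phi^3$ in (2) by a given $f\in L^1L^2$. The resulting problem has a unique solution, and*
$$
\sup_t\|\mathbf u\|_X+\|r\|\lesssim\|\mathbf u_0\|_X+\sup_t|\omega|+\|f\|_{L^1L^2}.
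$$
*The same bound holds for the cut-off problems, uniformly in $L$. Their solutions converge in these norms as $L\to\infty$.*

*Proof.* The problem reduces to
$$
r+\mathcal Kr+\int_0^tr=y_0+\sqrt{2T}\,\omega+\langle\alpha,\phi^f-\mathcal Df\rangle .
$$
By (3), the operator on the left is within distance $1/2$ of the identity on $L^2(e^{-2at}dt)$ when $a$ is large. This determines $r$. All the assertions now follow from Lemma 2.1. ∎

## 3 Estimates for the Nonlinear Equations

### 3.1 Global existence

**Proposition 3.1.** *For every $\mathbf u_0\in X$ and every continuous $\omega$, there is a unique global solution. On each interval $[0,\tau]$ the following hold.*

*(a) If the initial data of the cut-off systems converge to $\mathbf u_0$ in $X$, their solutions converge to $(\mathbf u,r)$ in $C([0,\tau],X)\times L^2$.*

*(b) Fix $\omega$. If $\mathbf u_0^n\to\mathbf u_0$ weakly in $X$, then $\mathbf u^n\to\mathbf u$ in $C([0,\tau],X^{1/3})$ and $r^n\to r$ weakly in $L^2$.*

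*Proof.* Put $M=1+\|\mathbf u_0\|_X+\sup|\omega|$. Lemma 2.2 and the contraction principle give a unique solution of size $O(M)$ for a time $cM^{-2}$. It depends continuously on the data and on $\omega$.

We next bound the cut-off solutions on $[0,\tau]$, uniformly in $L$, by the splitting used in [B, RT1]. Constants may now depend on $M$ and $\tau$.

Let $\zeta$ be the field of the linear cut-off system with noise $\omega$ and data $((1-P_N)\phi_0,(1-P_N)p_0,0)$. By Lemmas 2.1(b) and 2.2, $\zeta$ is the sum of a bounded function and a free wave. The free wave has $L^2$ norm $O(N^{-\theta})$ and $L^6$ norm $O(1)$.

The difference between the nonlinear and the linear solution solves a system without noise. Call its field $v$, its reservoir variable $r_v$ and its energy $H$. Since $\|v\|_\infty^3\lesssim\|v\|_4^2\|v\|_{H^1}\lesssim H$,
$$
\frac{dH}{dt}=-|r_v|^2-\mu\langle v_t,(v+\zeta)^3-v^3\rangle\lesssim H^{1/2}\big(N^{-\theta}H^{2/3}+H^{1/2}+1\big).
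$$
Initially $|r_v|^2\lesssim N$, so $H(0)\lesssim N^{2-2\theta}$. As long as $H\le N^{6\theta}$, Gronwall's inequality gives $H\lesssim N^{2-2\theta}$. Since $2-2\theta<6\theta$, this bound holds on all of $[0,\tau]$ for a large fixed $N$. Hence $\phi$ is bounded in $L^6$, and Lemma 2.2 bounds the solution in $X$.

Lemma 2.2 and Gronwall's inequality now give (a) on the interval of existence. The uniform bound passes to the limit, so the solution is global.

In (b), the solutions are bounded. They are precompact in $C([0,\tau],X^{1/3})$ by the Arzelà–Ascoli theorem. Along a subsequence the cubes therefore converge in $L^1L^2$. The solution map of Lemma 2.2 is weakly continuous, so the limit solves (2). Uniqueness identifies it. ∎

Uniqueness and the independence of Brownian increments give the Markov property.

### 3.2 The dissipation controls the state

Let $I=[0,50]$.

**Proposition 3.2.** *There are constants $C$ and $q$ such that every solution on $I$ satisfies*
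$$
\sup_I\|\mathbf u\|_X\le CR^q,\qquad R=1+\|r\|_{L^2(I)}+\sup_I|\omega| .
$$

We first record the multiplier estimate. Let $J=[5,45]$, and put
$$
\mathcal E(w)=\int_0^\pi\Big(\tfrac12(w_t^2+w_x^2+w^2)+\tfrac\mu4w^4\Big)dx .
$$

**Lemma 3.3.** *Let $w$ be even and have finitely many Fourier modes. Suppose that $w_{tt}+B^2w+\mu w^3=f$ on $I$, with $f\in L^2_{t,x}$. Then*
$$
\sup_I\mathcal E(w)\lesssim\int_Jw_t(0,t)^2dt+\|f\|_{L^2_{t,x}}^2+1 .
$$

*Proof.* Let $h=(x-\pi)w_x+\frac38w$. Since $w_x=0$ at $x=0$ and $x=\pi$,
$$
\frac d{dt}\int_0^\pi w_th
=\pi\Big(\frac{w_t^2}2-\frac{w^2}2-\frac{\mu w^4}4\Big)\Big|_{x=0}
-\frac18\int_0^\pi(w_t^2+7w_x^2+\mu w^4-w^2)+\int_0^\pi fh .
$$
The right side is at most $\frac\pi2w_t(0,t)^2-\frac14\mathcal E+C+C\|f(t)\|_2\,\mathcal E^{1/2}$. Also $|\int_0^\pi w_th|\le4\mathcal E$.

Let $\bar{\mathcal E}=\sup_I\mathcal E$. The energy identity gives $\mathcal E\ge\bar{\mathcal E}-C\|f\|_{L^2_{t,x}}\bar{\mathcal E}^{1/2}$ throughout $I$. Integration over $J$ yields
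$$
10\,\bar{\mathcal E}\le8\,\bar{\mathcal E}+\frac\pi2\int_Jw_t(0,t)^2dt+C\|f\|_{L^2_{t,x}}\bar{\mathcal E}^{1/2}+C ,
$$
and the lemma follows. ∎

*Proof of Proposition 3.2.*

**Step 1. Removing the singular force.** By (2), $[\langle\alpha_j,\phi\rangle]\lesssim R$ for every $j$. Let $\varepsilon\in(0,1)$ be a constant, to be chosen in Step 4. By Lemma 2.1(b), there is $\Lambda$, polynomial in $R/\varepsilon$, such that
$$
z=-(1-P_\Lambda)\mathcal D(r\cdot\alpha)\quad\text{satisfies}\quad\|z\|_\infty\le\varepsilon .
$$
The function $\psi=\phi-z$ solves
$$
\psi_{tt}+B^2\psi=-\mu\phi^3+f_0,\qquad f_0=-r\cdot P_\Lambda\alpha ,
$$
and $\|f_0\|_{L^2_{t,x}}$ is bounded by a polynomial in $R/\varepsilon$. By Lemma 2.1(c),
$$
[\psi(0,\cdot)]+[B^\theta\psi(0,\cdot)]\lesssim R .\tag{4}
$$

**Step 2. The induction.** Fix a smooth function $\sigma$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For dyadic $N\ge2$, put
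$$
S_N=\sigma(B/N),\qquad E_N=\sup_I\mathcal E(S_N\psi).
$$
We claim that there is a constant $C_1$ such that, with $A=C_1R^2$,
$$
E_N\le AN^{2-2\theta}\tag{5}
$$
for all $N\ge N_0$, where $N_0$ is polynomial in $R$.

Since $(\psi,\psi_t)$ is continuous in $\mathcal H^\theta$, we have $N^{2\theta-2}E_N\to0$. So (5) holds for all sufficiently large $N$. We assume it for $2N,4N,\dots$ and prove it for $N$.

Below, $o(1)$ denotes a quantity bounded by $C(\varepsilon,C_1)R^cN^{-c'}$, with fixed $c,c'>0$. The constants implicit in $\lesssim$ do not depend on $\varepsilon$ or $C_1$. Write
$$
\rho=N^{1-\theta},\qquad w=S_N\psi,\qquad\eta=\psi-w,\qquad g=\phi^3-w^3 .
$$
We have $S_N=S_NS_{2N}$, and $S_N$ is bounded on $L^4$ uniformly in $N$. Summing over dyadic blocks to estimate $\eta$, we obtain, uniformly on $I$,
$$
E_N\lesssim A\rho^2,\qquad\|w\|_\infty\lesssim(A\rho^2)^{1/3},\qquad
\|(\eta,\eta_t)\|_{\mathcal H^s}\lesssim A^{1/2}N^{s-\theta}\quad(s=0,\tfrac13).
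$$
It follows that
$$
\|w^3\|_{H^1}+\|\partial_t(w^3)\|_2\lesssim(A\rho^2)^{7/6}.\tag{6}
$$
Both $\rho^{4/3}N^{-1}$ and $\rho^{1/3}N^{-\theta}$ equal $N^{(1-4\theta)/3}$, a negative power of $N$. Therefore
$$
\begin{aligned}
\|(1-S_N)w^3\|_2&\lesssim N^{-1}(A\rho^2)^{7/6}=o(1)\rho,\\
\|g\|_2&\lesssim\|w\|_\infty^2\|\eta\|_2+\varepsilon\|w\|_4^2+\|\eta\|_6^3+1\lesssim(\varepsilon A^{1/2}+o(1))\rho .
\end{aligned}\tag{7}
$$
The function $w$ solves the equation of Lemma 3.3 with $f=\mu(1-S_N)w^3-\mu S_Ng+S_Nf_0$. Hence
$$
E_N\lesssim\int_Jw_t(0,t)^2dt+(\varepsilon^2A+o(1))\rho^2 .\tag{8}
$$

**Step 3. Recovering the trace.** Fix a smooth $\chi$, supported in the interior of $I$ and equal to $1$ on $J$. Let $V_k(\xi)$ be the Fourier transform in time of $\chi\langle\psi_t,e_k\rangle$. The transform of $\chi w_t(0,\cdot)$ is
$$
W(\xi)=\sum_k\sigma(\lambda_k/N)\,e_k(0)V_k(\xi).
$$
We show that $\|W\|_{L^2}\lesssim(R+o(1))\rho$.

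*Frequencies $|\xi|\le\rho$.* Apply Lemma 2.1(a) to $\eta$, with $\vartheta=0$, and use (7). This gives
$$
\|\eta(0,\cdot)\|\lesssim A^{1/2}N^{-\theta}+N^{-1}(A^{1/2}+o(1))\rho=o(1).
$$
So $[w(0,\cdot)]\lesssim R+o(1)$ by (4). For every constant $c$ we have $\chi w_t=\partial_t(\chi(w-c))-\chi'(w-c)$. Therefore
$$
\|W\|_{L^2(|\xi|\le\rho)}\lesssim(R+o(1))\rho .
$$

*Frequencies $|\xi|\ge\rho$.* Let $O(\xi)=\sum_k\lambda_k^\theta e_k(0)V_k(\xi)$. By the same identity and (4), $\|(1+|\xi|)^{-1}O\|_{L^2}\lesssim R$. Decompose
$$
W=\sigma(|\xi|/N)\,|\xi|^{-\theta}O+\sum_kb(\lambda_k,\xi)\,e_k(0)\,(\lambda_k^2-\xi^2)V_k,\tag{9}
$$
where
$$
b(\lambda,\xi)=\frac{\sigma(\lambda/N)-\sigma(|\xi|/N)(\lambda/|\xi|)^\theta}{\lambda^2-\xi^2}.
$$
The first term in (9) has norm $\lesssim N^{1-\theta}R=\rho R$.

The numerator of $b$ vanishes at $\lambda=|\xi|$. Using the mean value theorem when $\lambda$ and $|\xi|$ are comparable, we find
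$$
|b(\lambda,\xi)|\lesssim\xi^{-2}\min\{1,(|\xi|/\lambda)^{2-\theta}\}.
$$
Also $b=0$ when both $\lambda$ and $|\xi|$ exceed $2N$. Consequently
$$
\sum_kb(\lambda_k,\xi)^2\lesssim|\xi|^{-3},\qquad
\xi^2\sum_{\lambda_k\ge N}b(\lambda_k,\xi)^2\lambda_k^{4/3}\lesssim N^{1/3}.\tag{10}
$$

Put $g_1=f_0-\mu g$. By the equation for $\psi$, the quantity $(\lambda_k^2-\xi^2)V_k$ is the transform of the $k$-th coefficient of
$$
-\mu\chi\,\partial_t(w^3)+\partial_t(\chi g_1+2\chi'\psi_t)-\chi'g_1-\chi''\psi_t .
$$
Write $\psi_t=w_t+\eta_t$. Apply Cauchy–Schwarz in $k$, then (10) and Plancherel's theorem. The second term in (9) has $L^2(|\xi|\ge\rho)$ norm at most a constant times
$$
\rho^{-3/2}\|\partial_t(w^3)\|_{L^2_{t,x}}+\rho^{-1/2}\big(\|g_1\|_{L^2_{t,x}}+\|w_t\|_{L^2_{t,x}}\big)+N^{1/6}\|\eta_t\|_{L^2H^{-2/3}} .
$$
By (6) and (7), these three terms are bounded by polynomials in $R$ times $\rho^{5/6}$, $\rho^{1/2}$ and $N^{1/6}$ respectively. Each is $o(1)\rho$. This proves the bound on $W$.

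**Step 4. Conclusion.** Inserting this bound into (8) gives
$$
E_N\le C\big(R^2+\varepsilon^2A+o(1)\big)\rho^2,
$$
with $C$ independent of $\varepsilon$ and $C_1$. Choose $\varepsilon$ with $C\varepsilon^2\le1/3$, and put $C_1=3C$. Then (5) holds as soon as the $o(1)$ term is at most $1$. This is the case for all $N$ above a polynomial in $R$, so the induction is complete.

Summing (5) over dyadic blocks bounds $\sup_I\|\psi\|_{H^{1/3}}$ by a polynomial in $R$. The same is then true of $\|\phi^3\|_{L^1L^2}$, and hence of $[\langle\alpha_2,\phi^f\rangle]$, by (2) and Lemma 2.1.

The lower bound in Lemma 2.1(a) now controls $\|(\phi_0,p_0)\|_{\mathcal H^\theta}$. The upper bounds control $\sup_I\|(\phi,p)\|_{\mathcal H^\theta}$ and $\|\langle\alpha,\phi\rangle\|$. Finally, $y=r-\langle\alpha,\phi\rangle$ is then bounded in $L^2(I)$, and it oscillates by $O(R)$ on $I$. So $\sup_I|y|$ is bounded by a polynomial in $R$ as well. ∎

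## 4 Cut-off Systems and Non-equilibrium Invariant Measures

### 4.1 Entropy production

Let $\nu^L$ be the Gibbs measure of the cut-off system at temperature $T_*$. Its density in the variables $(\phi,p,r)$ is proportional to $e^{-H/T_*}$.

As $L\to\infty$, these measures converge weakly on $X$ to a measure $\nu$, which we call the Gibbs distribution. Indeed, under the free Gaussian measure both $\|(\phi,p)\|_{\mathcal H^\theta}^2$ and $|\langle\alpha,\phi\rangle|^2$ have mean $\lesssim\sum\lambda_k^{2\theta-2}<\infty$. The quartic weights converge by bounded convergence, as in [RT1].

Given a solution on $[0,h]$, define its *reversal* by
$$
\mathbf u^\sharp(t)=(\phi,-p,y)(h-t),\qquad r^\sharp(t)=r(h-t).
$$
The reversal is again a solution of (2), driven by the path
$$
\omega^\sharp(t)=\sqrt{2/T}\int_{h-t}^hr\;-\;\big(\omega(h)-\omega(h-t)\big).\tag{11}
$$

For the process started from $\nu$, put
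$$
v_j(t)=\frac1tE\int_0^tr_j^2,\qquad\Sigma(t)=\sum_j\Big(\frac1{T_*}-\frac1{T_j}\Big)\big(T_j-v_j(t)\big).
$$
Let $\mathcal W$ denote Wiener measure. The next lemma rests on the known relation between entropy production and time reversal [RT3, MNV].

**Lemma 4.1.** *For all $t>0$ we have $v_j(t)\le C$ and $\Sigma(t)\ge0$. In addition:*

*(a) For $f\in C_c^\infty(\mathbf R)$,*
$$
\Big|\frac1tE\int_0^t\big(r_jf(r_j)-T_jf'(r_j)\big)\,ds\Big|\le\|f\|_\infty\sqrt{T_j\Sigma(t)} .
$$

*(b) Let $\Phi$ on $X^{1/3}$ and $\Psi$ on $C([0,h],\mathbf R^K)$ be continuous and bounded by $1$. For the process on $[0,h]$ with initial law $\nu_t$,*
$$
\Big|E\big[\Phi(\mathbf u(h))\Psi(\omega^\sharp)\big]-E\Phi(\mathbf u(h))\int\Psi\,d\mathcal W\Big|\le C\big(\sqrt{h\Sigma(t)}+h/t\big).
$$

*Proof.* Consider first the cut-off system started from $\nu^L$. Define $v_j^L$ and $\Sigma^L$ as above. All moments are finite on bounded time intervals, by Itô's formula for powers of $H$. Let $P$ be the law of the path on $[0,t]$, and let $P^\sharp$ be the law of its reversal.

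The Stratonovich integral
$$
Q_j(f)=\int_0^tf(r_j)\circ\big(dr_j-\langle P_L\alpha_j,p\rangle\,ds\big)
=\int_0^t(T_jf'-r_jf)\,ds+\sqrt{2T_j}\int_0^tf\,d\omega_j\tag{12}
$$
is odd under reversal. Write $Q_j$ for this integral when $f(r)=r$. It is the heat delivered by reservoir $j$, and $H(t)-H(0)=\sum_jQ_j$.

Delete the friction $-r\,dt$ from (1) and start from Lebesgue measure. The resulting path measure is invariant under reversal, because the remaining drift is divergence free and is reversed by $p\mapsto-p$. By Girsanov's formula, the density of $P$ with respect to this measure is
$$
\exp\Big(-H(0)/T_*-\sum_jQ_j/(2T_j)\Big)
$$
times a factor that is even under reversal. Thus
$$
\frac{dP}{dP^\sharp}=\exp\sum_j\Big(\frac1{T_*}-\frac1{T_j}\Big)Q_j .
$$
Since reversal is an involution, the relative entropies satisfy
$$
\mathrm{Ent}(P^\sharp|P)=\mathrm{Ent}(P|P^\sharp)=t\,\Sigma^L(t).\tag{13}
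$$

Let $\mathcal M=\sum_j\sqrt{2T_j}\int f_j(r_j)\,d\omega_j$, regarded as a function of the path through (12). By oddness, its mean under $P^\sharp$ is $2\sum_jE\int(r_jf_j-T_jf_j')\,ds$. Under $P$, the exponential $\exp(\mathcal M-\frac12\langle\mathcal M\rangle)$ has mean at most $1$. The entropy inequality and (13) give
$$
\sum_j\frac1tE\int_0^t\big(2(r_jf_j-T_jf_j')-T_jf_j^2\big)\,ds\le\Sigma^L(t).\tag{14}
$$
Take $f_j(r)=a_jr$ and optimize over the constants $a_j$. This gives
$$
\sum_j\frac{(v_j^L-T_j)^2}{T_jv_j^L}\le\Sigma^L(t)\le\sum_j\Big(\frac{T_j}{T_*}-1\Big),
$$
so $v_j^L\le C$. Optimizing (14) over multiples of a given $f$ gives (a) for the cut-off system.

For (b), consider disjoint windows of length $h$ in $[0,t]$. Under $P$, the noise in each window has law $\mathcal W$ and is independent of the past. For each window, take the joint law under $P^\sharp$ of the initial state and the noise. Consider its relative entropy with respect to the product of its first marginal and $\mathcal W$. By the chain rule, the sum of these entropies is at most $t\Sigma^L(t)$. Average over the position of the windows and apply Pinsker's inequality. This gives (b) for the cut-off system, where the term $h/t$ accounts for the windows that leave $[0,t]$.

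Now fix $t$ and let $L\to\infty$, using Skorokhod's representation and Proposition 3.1(a). Fatou's lemma gives $v_j\le\liminf v_j^L$. The coefficients $1/T_*-1/T_j$ are nonnegative, so $0\le\limsup\Sigma^L(t)\le\Sigma(t)$. The left sides of (a) and (b) converge by bounded convergence. ∎

### 4.2 Existence of an invariant measure

*Proof of Theorem 1.1.* For either kind of initial state,
$$
E\int_0^t|r|^2\,ds\le C(1+t).\tag{15}
$$
For the Gibbs state this is part of Lemma 4.1. For a point of $X^1$, the cut-off systems satisfy
$$
EH(t)+E\int_0^t|r|^2\,ds=H(0)+t\sum_jT_j ,
$$
with $H(0)$ bounded in $L$, and (15) follows by Fatou's lemma.

Apply Proposition 3.2 on each interval $[s,s+50]$ and average over $s\in[0,t]$. Together with (15), this gives
$$
\nu_t\{\|\mathbf u\|_X>\ell\}\le C\ell^{-2/q}\qquad(t\ge1).
$$
Closed balls of $X$ are compact in $X^{1/3}$. So the measures $\nu_t$ are tight, and their limit points are concentrated on $X$.

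Let $\nu_{t_n}\to\bar\nu$ with $t_n\to\infty$. We use the weak-topology form of the Krylov–Bogoliubov argument, as in [MS]. Apply Skorokhod's representation to the pair $(\mathbf u,\|\mathbf u\|_X)$, along a subsequence. This gives initial states $\mathbf u_0^n$ with laws $\nu_{t_n}$ that converge weakly in $X$, almost surely, to a state $\mathbf u_0$ with law $\bar\nu$.

Drive all of them by one independent Brownian motion. By Proposition 3.1(b), $\mathbf u^n(s)\to\mathbf u(s)$ in $X^{1/3}$ for every $s$. The law of $\mathbf u^n(s)$ differs from $\nu_{t_n}$ by at most $2s/t_n$ in total variation. Therefore $\mathbf u(s)$ has law $\bar\nu$. ∎

We record one consequence of this construction. Let $F\ge0$ be convex and Lipschitz. The functional $g\mapsto\int_0^1F(g)\,dt$ is weakly lower semicontinuous on $L^2$. Fatou's lemma and (15) therefore give
$$
E_{\bar\nu}\int_0^1F(r_j)\,ds\le\liminf_n\frac1{t_n}E\int_0^{t_n}F(r_j)\,ds .\tag{16}
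$$

### 4.3 Heat flow

Let $s\ne2$ be the index provided by the hypothesis of Theorem 1.2, so that $T_s\ne T_2$. Put $m=\tau^{1-\theta}$ if $s=1$, and $m=\tau^2$ if $\alpha_s\in H^2$. Define
$$
G(t)=\sum_k\alpha_{sk}\alpha_{2k}\frac{1-\cos\lambda_kt}{\lambda_k^2},\qquad
\Gamma(\tau)=\int_0^\tau\!\!\int_\tau^{2\tau}G(t-t')\,dt\,dt' .
$$
If $s=1$, all the terms of $G$ have the same sign, and those with $1\le\lambda_kt\le2$ show that $|G(t)|\gtrsim t^{1-\theta}$ for small $t$. In the other case, $G(t)/t^2\to\frac12\langle\alpha_s,\alpha_2\rangle\ne0$. In both cases
$$
|\Gamma(\tau)|\gtrsim m\tau^2\qquad\text{for small }\tau .\tag{17}
$$

The next lemma says that the short-time response of one of these two reservoirs to the other is the same in both directions.

**Lemma 4.2.** *Let the initial state be independent of $\omega$. Suppose that $\|\mathbf u_0\|_X$ has moments of all orders, and that $E\int_0^{2\tau}|r|^2dt$ stays bounded as $\tau\to0$. For $(i,j)=(s,2)$ and for $(i,j)=(2,s)$,*
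$$
E\Big[\omega_i(\tau)\int_\tau^{2\tau}r_j\,dt\Big]=-\sqrt{2T_i}\,\Gamma(\tau)+o(m\tau^2)\qquad(\tau\to0).
$$

*Proof.* Work on $[0,2\tau]$. Compare the solution with the one in which $\omega_i(t)$ is replaced by $\omega_i(t)-\omega_i(t\wedge\tau)$. The comparison solution is independent of $\omega_i(\tau)$. Write $\Delta$ for differences between the two solutions, and put $d(t)=\sqrt{2T_i}\,\omega_i(t\wedge\tau)$.

Let $M=\tau^{-1/10}$. Let $\Omega_0$ be the event that $\|\mathbf u_0\|_X\le M$ and that the modified noise is bounded by $1$. This event is also independent of $\omega_i(\tau)$. Let $\Omega_1=\Omega_0\cap\{\sup|d|\le1\}$. The complement of $\Omega_1$ has probability smaller than every power of $\tau$.

By the local theory, the comparison solution is $O(M)$ on $\Omega_0$, and the original solution is $O(M)$ on $\Omega_1$. So, up to an error smaller than every power of $\tau$, the expectation in the lemma equals
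$$
E\Big[1_{\Omega_1}\,\omega_i(\tau)\int_\tau^{2\tau}\Delta r_j\,dt\Big].\tag{18}
$$

By (2),
$$
\Delta r_l=1_{\{l=i\}}\,d-\int_0^t\Delta r_l-\sum_{l'}\mathcal K_{ll'}\Delta r_{l'}+n_l,\qquad
n_l=-\mu\langle\alpha_l,\mathcal D\Delta(\phi^3)\rangle .\tag{19}
$$
Put $D=\sup_t\|\Delta\phi\|_{H^\theta}$. On $\Omega_1$, Lemma 2.1 gives
$$
\|\mathcal K_{ll'}\|=o(1),\qquad\|\mathcal K_{sl}\|\lesssim m,\qquad\|n_l\|\lesssim\tau M^2D,\qquad
D\lesssim\gamma\|\Delta r_s\|+\sum_{l\ne s}\|\Delta r_l\| .
$$
Here $\gamma=1$ if $s=1$, and $\gamma=\tau^{3/2}$ if $\alpha_s\in H^2$. In the latter case we have also used $|\sin\lambda t|\le\lambda t$. Thus in both cases
$$
\tau M^2\gamma=o(m),\qquad\|n_s\|\lesssim\tau M^2\gamma D .
$$
It follows first that $D\lesssim\|d\|$ and $\|\Delta r_l-1_{\{l=i\}}d\|=o(1)\|d\|$ for all $l$.

If $i=2$, insert these bounds into (19) with $l=s$, and absorb the term $\int_0^t\Delta r_s$. If $i=s$, the equations (19) with $l\ne s$ give $\sum_{l\ne s}\|\Delta r_l\|\lesssim m\|d\|$, and we insert this into the equation with $l=2$. Either way,
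$$
\|\Delta r_j+\mathcal K_{ji}d\|=o(m)\|d\|\qquad\text{uniformly on }\Omega_1 .
$$

Since $E\|d\|^2\lesssim\tau^2$, this error contributes $o(m\tau^2)$ to (18). In the main term we can remove the indicator at negligible cost. Finally, $E[\omega_i(\tau)d(t)]=\sqrt{2T_i}\,(t\wedge\tau)$, and $\mathcal K_{ji}$ maps $t\wedge\tau$ to $\int_0^{t\wedge\tau}G(t-t')\,dt'$. This gives the stated formula. ∎

*Proof of Theorem 1.2.* Approximate $r^2$ from below by convex Lipschitz functions in (16). This gives
$$
0\le\limsup_n\Sigma(t_n)\le\sum_j\Big(\frac1{T_*}-\frac1{T_j}\Big)J_j .
$$
Suppose that the right side vanishes. Then $\Sigma(t_n)\to0$, which has two consequences for the stationary process with law $\bar\nu$.

First, consider the time-averaged laws of $r_j$ along the original process. They have bounded second moments. By Lemma 4.1(a), each of their limit points satisfies $E[rf(r)]=T_jEf'(r)$ for all test functions $f$. So they converge to the centered Gaussian of variance $T_j$. By (16) and monotone convergence,
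$$
E_{\bar\nu}\int_0^1|r_j|^n\,dt<\infty\qquad\text{for every }n .
$$
Proposition 3.2 then shows that $\|\mathbf u\|_X$ has moments of all orders under $\bar\nu$.

Second, pass to the limit in Lemma 4.1(b), using Proposition 3.1(b) and (11). On every interval $[0,h]$, the path $\omega^\sharp$ is a Brownian motion independent of $\mathbf u(h)$. Hence Lemma 4.2 applies both to the stationary process and to its reversal.

Take $h=2\tau$, and put
$$
U=\int_0^\tau r_s\,dt,\qquad V=\int_\tau^{2\tau}r_2\,dt .
$$
The variable $V$ is determined by $\mathbf u(2\tau)$ and the restriction of $\omega^\sharp$ to $[0,\tau]$. It is therefore independent of the centered increment
$$
\omega_s^\sharp(2\tau)-\omega_s^\sharp(\tau)=\sqrt{2/T_s}\;U-\omega_s(\tau).
$$
So $\sqrt{2/T_s}\,E[UV]=E[\omega_s(\tau)V]$, and Lemma 4.2 gives
$$
E[UV]=-T_s\,\Gamma(\tau)+o(m\tau^2).
$$
Reversal exchanges the two time windows. The same argument applied to the reversed process, with the indices $s$ and $2$ interchanged, gives
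$$
E[UV]=-T_2\,\Gamma(\tau)+o(m\tau^2).
$$
By (17), these two formulas force $T_s=T_2$. This contradicts the choice of $s$. ∎

**Remarks.** Three questions are left open.

1. We do not know whether the steady state is unique.
2. We do not prove that $\sum_jJ_j=0$, so a loss of energy to arbitrarily high frequencies is not excluded. This is why Theorem 1.2 measures the heat leaving the hotter reservoirs.
3. The case in which every $\alpha_j$ lies in $H^\gamma$ remains open. There $\int|r|^2dt$ controls only a negative Sobolev norm of $\phi$, even in the linear problem, and such a norm does not control $\phi^3$.
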